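# Almost second order convergence of filtered front tracking for conservation laws with discontinuous flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a scalar conservation law with two smooth fluxes separated by an interface. The fluxes may be nonconvex and nonmonotone, and they may cross. Ghoshal and Towers proved that front tracking converges to the vanishing viscosity solution with rate one-half, and the rate of this algorithm cannot exceed one in general, even without an interface. We show that its output nevertheless determines the solution to almost second order. A simple adaptive filter, applied once at the output time, gives every $L^1$ rate below two for piecewise smooth data, and every rate below $2\alpha/(1+\alpha)$ for data of Besov smoothness $\alpha$. The reason is a regularity theorem of DeVore–Lucier type. Although an interface can destroy bounded variation, it preserves every order of approximation by piecewise polynomials with free knots, up to an arbitrarily small loss. Nothing is assumed about the wave pattern of the solution. We also prove that the algorithm produces only finitely many interactions.

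## 1. Introduction

This paper concerns the accuracy of front tracking for the two-flux problem

$$
\text{Problem }P:\qquad
\begin{cases}
u_t+\mathcal F(x,u)_x=0, & (x,t)\in\mathbb R\times(0,T),\\
u(x,0)=u_0(x),
\end{cases}
\qquad
\mathcal F(x,u)=\begin{cases}g(u),&x<0,\\ f(u),&x>0.\end{cases}
\tag{1.1}
$$

Front tracking [12] replaces the fluxes by piecewise linear interpolants of mesh size $\delta$ and the data by a step function. It then solves the resulting Problem $P^\delta$ exactly. Its solution $u^\delta$ is piecewise constant, and a single rarefaction wave already produces an $L^1$ error of order $\delta$.

Our main result (Theorem 5.1) passes this first order barrier without changing the evolution. We define filters $\mathcal R_\nu$, $\nu=1,2,\dots$, such that for piecewise smooth data

$$
\sup_{0\le t\le T}\|u(\cdot,t)-\mathcal R_\nu u^\delta(\cdot,t)\|_{L^1(\mathbb R)}=O(\delta^{\gamma})
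\qquad\text{for every }\gamma<\frac{2\nu}{\nu+1}.
\tag{1.2}
$$

The estimate includes the shocks, their interactions and the interface. It rests on Theorem 4.1, which says that high order regularity in the sense of nonlinear approximation survives a flux discontinuity.

**Assumption 1.1.** The state interval is normalized to $[0,1]$.

- **(A1)** $f,g\in C^\infty([0,1])$, $f(0)=g(0)$ and $f(1)=g(1)$.
- **(A2)** Either $f=g$, or neither flux is affine on an interval and $f-g$ has finitely many zeros in $(0,1)$, changing sign at each.
- **(A3)** $u_0:\mathbb R\to[0,1]$ is measurable, $u_0=u_L$ for $x\le -X$, and $u_0=u_R$ for $x\ge X$.

**Remark 1.1.** Condition (A2) is taken from [11]. We use it only to quote facts (V1) and (V2) below.

Put $L=1+\max(\|f'\|_\infty,\|g'\|_\infty)$, $Y=X+LT+1$ and $\Omega=[-Y,Y]$. All waves stay inside $\Omega$. The primitive of a solution is

$$
\hat u(x,t)=\int_{-Y}^x u(y,t)\,dy-t\,g(u_L),\qquad\text{so that}\qquad \hat u_t+\mathcal F(x,\hat u_x)=0 .
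$$

For an approximate solution, the approximate flux is used in this definition.

**Definition 1.1 (order).** Let $E_n^\nu(v)$ be the $L^1(\Omega)$ distance from $v$ to the piecewise polynomials of degree less than $\nu$ with at most $n$ pieces. We say that $v$ has *order* $\alpha>0$ if $E_n^\nu(v)=O(n^{-\alpha})$ for some $\nu$.

Functions of bounded variation have order one, and piecewise $C^\infty$ functions have every order. Write $B^\alpha$ for the Besov space $B^\alpha_\sigma(L^\sigma(\Omega))$ with $\sigma=1/(1+\alpha)$. By Petrushev's theorem [16], for $\nu>\alpha$ one has $v\in B^\alpha$ if and only if $\sum_n (n^\alpha E_n^\nu(v))^\sigma/n<\infty$.

**The front tracking algorithm.** Let $f^\delta,g^\delta$ interpolate $f,g$ linearly on a partition of $[0,1]$ with mesh size at most $\delta$. Let $u_0^\delta$ be a step function with values in $[0,1]$, equal to $u_0$ outside $[-X,X]$, such that

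$$
\|\hat u_0^\delta-\hat u_0\|_\infty\le\delta^2 .
\tag{1.3}
$$

Cell averages on a fine enough partition have this property. For $BV$ data, $O(1/\delta)$ cells suffice [11, Section 3].

**The filter.** Fix $t$ and put $\tau=\delta^2\log(1/\delta)$. For an interval $I$, let $P_I$ be the polynomial of degree at most $\nu$ that interpolates $\hat u^\delta(\cdot,t)$ at $\nu+1$ equally spaced points, including the ends of $I$. Starting from $I=\Omega$, accept $I$ if

$$
\|\hat u^\delta(\cdot,t)-P_I\|_{L^\infty(I)}\le\tau,
$$

and otherwise bisect it and test both halves. Set $\mathcal R_\nu u^\delta=P_I'$ on each accepted interval, and $\mathcal R_\nu u^\delta=u^\delta$ outside $\Omega$. The filter conserves mass. It uses neither the fluxes nor a shock detector.

**Vanishing viscosity solutions.** The Godunov flux $G_f(v,v')$ equals $\min_{[v,v']}f$ if $v\le v'$, and $\max_{[v',v]}f$ otherwise. It is nondecreasing in $v$ and nonincreasing in $v'$. Since $f=g$ at $0$ and $1$, for all $v,v'$ there is $k\in[0,1]$ with

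$$
G_g(v,k)=G_f(k,v')=:G_0(v,v').
\tag{1.4}
$$

The common value is $\min_k\max\{G_g(v,k),G_f(k,v')\}$. Hence $G_0$ has the same monotonicity as $G_f$, and it is $1$-Lipschitz with respect to $(f,g)$ in the uniform norm; compare [2].

A *vanishing viscosity solution* [3] is a weak solution with values in $[0,1]$ that satisfies Kružkov's inequalities in $x<0$ and in $x>0$, and whose traces $u_\pm$ at $x=0$ satisfy

$$
g(u_-)=f(u_+)=G_0(u_-,u_+)\qquad\text{for a.e. }t.
\tag{1.5}
$$

This is Diehl's $\Gamma$ condition [8]. That condition also asks that $k$ lie between $u_-$ and $u_+$, but a value of $k$ outside can be replaced by the nearer trace. We quote two facts, both classical when $f=g$.

- **(V1)** For $BV$ data there is a unique vanishing viscosity solution, and the solution map is an $L^1$ contraction [3], [11, Theorems 1.1 and 2.1]. We extend it to all data in (A3) by continuity.
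- **(V2)** For $BV$ data, approximated by the cell averages above, $u^\delta(\cdot,t)\to u(\cdot,t)$ in $L^1$, provided each $u^\delta$ has finitely many fronts [11, Theorem 3.1].

The proviso in (V2) is Assumption 1.2 of [11]. Theorem 2.1 below shows that it always holds.

**Example 1.1.** For traffic on a road with a change of speed limit, $g(u)=k_Lu(1-u)$ and $f(u)=k_Ru(1-u)$. With piecewise smooth data, the piecewise quadratic output $\mathcal R_3u^\delta$ has every rate below $3/2$, and $\mathcal R_9u^\delta$ has every rate below $9/5$. The same rates hold for the nonconvex fluxes of sedimentation and two-phase flow under Assumption 1.1.

For $f=g$, the first order rate of front tracking is due to Lucier [14], who also constructed a second order method for convex fluxes. Second order estimates in weak norms appear in [13, 18]. With interfaces, Ruf [17] obtained rate one for strictly monotone fluxes, and Ghoshal and Towers [11] obtained rate $1/2$ in general. Their estimate $\|\hat u-\hat u^\delta\|_\infty=O(\delta^2)$ is our starting point. They interpolate it against a local variation bound. We interpolate it against smoothness of high order.

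Such smoothness was established by DeVore and Lucier [7], who proved that $B^\alpha\cap BV$ is preserved by a single uniformly convex flux. At an interface the total variation can become infinite [1], and regularity results such as [10] concern less than one derivative. The filter combines familiar ideas: adaptive bisection [4], post-processing from a weak error estimate [19], and nonlinear recovery from noisy data [9].

The difficulty in the regularity theorem is that waves can be reflected, transmitted, absorbed and emitted many times. We show that only the last few generations matter. A wave emitted by a shock is obtained from the absorbed wave by solving a linear differential equation, and so gains one order of approximation. This is related to the weakening of singularities at a contact discontinuity, which appears in Dafermos's study [6] of fluxes with one inflection point. Transmission through the interface loses no order, and two transmissions are always separated by an emission.

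Section 2 treats piecewise linear fluxes. Section 3 describes the wave pattern of a very fine front tracking solution, which serves as an analytical tool. Section 4 proves the regularity theorem, and Section 5 proves the main theorem.

## 2. Front tracking with piecewise linear fluxes

In this section $f$ and $g$ are any continuous piecewise linear functions on $[0,1]$ that agree at $0$ and $1$ and have Lipschitz constants at most $L$. The points $0$ and $1$ count as breakpoints, and $u_0$ is a step function satisfying (A3). Here and below, statements about $f$ in $x>0$ have counterparts for $g$ in $x<0$. We use the symmetries $x\mapsto-x$ and $u\mapsto1-u$ freely.

Away from the interface, fronts satisfy Oleĭnik's condition: the graph of $f$ lies above the chord of an upward jump and below the chord of a downward jump. A Riemann problem is solved by a monotone fan of fronts with strictly increasing speeds. Its intermediate states are the corners of the convex or concave envelope.

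For data $(v,v')$ at the interface, take $k$ as in (1.4). Keep the fronts of negative speed in the $g$-fan from $v$ to $k$, and those of positive speed in the $f$-fan from $k$ to $v'$. The resulting traces satisfy

$$
G_g(v,u_-)=g(u_-)=G_0(u_-,u_+)=f(u_+)=G_f(u_+,v')=G_0(v,v').
\tag{2.1}
$$

We regard the solution as an ordered list of *faces*, that is, regions of constant state bounded by fronts or by the interface. The list changes at two kinds of *events*.

- At an *interior event*, two consecutive fronts on the same side of the interface meet, the left one being at least as fast.
- At an *interface event*, the front nearest to the interface on one side is at $x=0$ and is not moving away. We say that it *arrives*.

In both cases a face $\mathsf m$ of zero width is deleted. Its neighbours $\mathsf l,\mathsf r$ are kept, and the new faces of the Riemann solution are inserted between them. The three states are written $u_l,u_m,u_r$. If $u_l=u_r$ at an interior event, we separate $\mathsf l$ and $\mathsf r$ by a front of zero strength, whose speed is a one-sided derivative of the flux at that state.

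Simultaneous events are processed one at a time. The stages before, between and after the events are called *moments*. The first moment follows the solution of the Riemann problems at $t=0$.

Let $\mathcal V$ be the finite set of flux values taken at the breakpoints, at the initial states, and at the points where $f=g$ with $g$ strictly decreasing and $f$ strictly increasing nearby.

**Lemma 2.1.**

1. An interior event creates no face if $u_m$ lies weakly between $u_l$ and $u_r$.
2. After an interface event, the flux is monotone along the faces from $\mathsf l$ to $\mathsf r$.
3. The flux of every face lies in $\mathcal V$, and the states lie in a fixed finite set.

*Proof.* (1) If $u_l<u_m<u_r$, the graph lies above two chords with nonincreasing slopes, hence above the chord from $u_l$ to $u_r$. The other cases are symmetric or trivial.

(2) Let a front with $u_l\ge u_m$ arrive from the left. Its speed is nonnegative, so $g\le g(u_l)$ on $[u_m,u_l]$. Let $F$ be the old interface flux and $k$ the old intermediate value. Then

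$$
G_g(u_l,k)\le\max\{g(u_l),G_g(u_m,k)\}=g(u_l).
$$

Hence $f(u_r)=F\le G_0(u_l,u_r)\le g(u_l)$. The flux is monotone along each of the two new fans, and (2) follows.

(3) New states at interior events are breakpoints. Suppose that $g(v),f(v')\in\mathcal V$ but $G_0(v,v')\notin\mathcal V$. Then both extrema in (1.4) are attained only at $k$, which is not a breakpoint. This forces $f(k)=g(k)$ and $g'(k)<0<f'(k)$, a contradiction. Finally, a new trace is a breakpoint or a preimage of $\mathcal V$ on a nonconstant linear piece. ∎

For $a\notin\mathcal V$, a *root* is a solution of $g=a$ (for use in $x<0$) or of $f=a$ (for use in $x>0$). A front *crosses* the roots between its two states. It is an *$a$-front* if $a$ lies between its two flux values. The next proof counts sign changes, as in the lap number method [15].

**Lemma 2.2.** Suppose that each flux has at most $K\ge1$ roots, and that $u_0-c$ changes sign at most $N\ge1$ times for every constant $c$. Then at each moment the total number of crossings of roots is at most $6KN$. Moreover, all but $24KN$ events have the following properties.

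- At an interior event, no root is crossed by both incoming fronts.
- At an interface event, the arriving front is not an $a$-front.
- The number of $a$-fronts is unchanged.

*Proof.* Extend $f$ and $g$ affinely to $[-1,0]$ and $[1,2]$, with value $a$ at $-1$ and $2$. This does not change $G_0$ on $[0,1]^2$. Every root in $[0,1]$ belongs to a pair $(c_-,c_+)$ with

$$
g(c_-)=f(c_+)=G_0(c_-,c_+)=a .
$$

Indeed, given $c_+$, take $k=c_+$. Let $c_-$ be the nearest solution of $g=a$ with $c_-\le c_+$ if $g(c_+)\ge a$, and with $c_->c_+$ otherwise. Roots of $g$ are treated symmetrically.

For such a pair, count the sign changes along the list of $u-c_-$ in $x<0$ followed by $u-c_+$ in $x>0$. Consider an interface Riemann solution with flux $F>a$. It has no change from $-$ to $+$: by (2.1) and monotonicity, such a change in the left fan, at $x=0$, or in the right fan would give $F\le a$. Similarly, it has no change from $+$ to $-$ if $F<a$. So it has at most one sign change, and the same is true of an interior fan. The count therefore never increases.

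Let $W$ be the sum of these counts over all roots. Then $W\le2K(2N+1)\le6KN$, and $W$ bounds the number of crossings. Let $V$ be the number of $a$-fronts, and $V'$ the number of them moving towards the interface. Put

$$
\Pi=2W+V+V'\le24KN .
$$

At an interface event $V$ is unchanged, by Lemma 2.1(2). All new fronts move away, so $V'$ does not increase, and it drops if an $a$-front arrives.

An interior fan contains at most one $a$-front of each sign of speed. So if a root is crossed by both incoming fronts, $2W$ drops by at least four while $V+V'$ rises by at most three.

Suppose finally that no root is crossed twice. We claim that for each outgoing $a$-front there is an incoming one whose speed has the same sign. By symmetry let $u_l<u_r$ and let the speed be negative, so that $f(u_l)>a>\min_{[u_l,u_r]}f$. The first root $c>u_l$ is crossed by an incoming front with left state $v<c$ and right state $v'>c$. No root lies between $v$ and $u_l$, so $f(v)>a$. Oleĭnik's condition at $c$ gives $f(v')<a$, which proves the claim. Hence neither $V$ nor $V'$ increases.

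Thus $\Pi$ never increases, and it drops whenever one of the three properties fails. ∎

**Theorem 2.1.** The algorithm has only finitely many events. It produces a vanishing viscosity solution with finitely many fronts.

*Proof.* Apply Lemma 2.2 to finitely many values $a$ separating the points of $\mathcal V$. It shows that only finitely many fronts with a nonzero flux jump arrive. An arrival with zero flux jump creates no front, by Lemma 2.1(2).

After the last arrival with a nonzero flux jump, each event either lowers the total strength of the fronts by a fixed amount, or lowers their number without raising the total strength. This can happen only finitely often. The admissibility conditions hold by construction. ∎

The next lemma is a version of [11, Lemma 3.1].

**Lemma 2.3.** Let $u_1,u_2$ be front tracking solutions with fluxes $(f_1,g_1)$, $(f_2,g_2)$ and the same $u_L,u_R$. Then

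$$
\|(\hat u_1-\hat u_2)(\cdot,t)\|_\infty\le\|(\hat u_1-\hat u_2)(\cdot,0)\|_\infty+t\max\{\|f_1-f_2\|_\infty,\|g_1-g_2\|_\infty\}.
\tag{2.2}
$$

The estimate also holds when $u_1$ is the solution of Problem $P$ under Assumption 1.1.

*Proof.* The function $M(t)=\max_x(\hat u_1-\hat u_2)$ is continuous and piecewise affine. On each of finitely many time intervals it is attained along a line of speed $\sigma$, which is a front or the interface, and on which $u_i$ has constant left and right values $v_i,v_i'$. Maximality gives $v_1\ge v_2$ and $v_1'\le v_2'$.

The derivative of $\hat u_i$ along the line is $-G^i(v_i,v_i')$. Here $G^i$ is the Godunov flux of $f_i(v)-\sigma v$ or of $g_i(v)-\sigma v$, or the interface flux. By monotonicity, $M'\le\|G^1-G^2\|_\infty$. Exchanging the two solutions gives (2.2). The last assertion follows from (V1), (V2) and Theorem 2.1. ∎

## 3. The wave pattern of an auxiliary solution

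We return to Assumption 1.1. Fix a time $t_*\le T$, an integer $s\ge2$ and a small $\varepsilon>0$. Put

$$
d=s^3,\qquad h=\varepsilon^{1/s},
$$

and assume that $dh\le1/2$. Let $u_0$ be piecewise polynomial, with $N$ pieces of degree at most $d$. Through Lemma 4.7, $C$ denotes constants that depend only on the original fluxes and on $X,T,s$.

**Polynomial fluxes.** Divide $[0,1]$ into $\lceil\varepsilon^{-1/d}\rceil$ equal intervals $[b,b']$. On each, interpolate $f$ and $g$ at $d+1$ equally spaced points, including the ends. If the coefficient of $v^d$ has modulus less than $\varepsilon$, add $2\varepsilon(v-b)^{d-1}(v-b')$. For small $\varepsilon$, the new fluxes are within $C\varepsilon$ of the old ones and have Lipschitz constants at most $L$. From here through Lemma 4.7 they are denoted by $f$ and $g$, while $u$ remains the solution of the original problem.

Let $Z$ consist of $u_L,u_R$, the partition points, and the following points in each piece:

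- the real parts of the complex zeros of the polynomials $f'$ and $g'$;
- the zeros of $f''$ and $g''$;
- the zeros of $f-g$, unless it vanishes identically there.

Then $\#Z\le C/h$. Between consecutive points of $Z$, add the midpoint and the points at distance $\varepsilon^{d+1}(1+h)^j$, $j\ge0$, from the nearer end. This gives at most $Ch^{-3}$ points in all. Call the values of $f$ and $g$ at these points *marked*.

A gap between consecutive marked values is *wide* if it is longer than $L\varepsilon^{d+1}$. Let $J$ be the closure of a component of the preimage of a gap under $f$. If the gap is not wide, the lower bound on the leading coefficient gives $|J|\le C\varepsilon$. If it is wide, then with $\rho(J)=\operatorname{dist}(J,Z)$,

$$
|J|\le h\rho(J),\qquad f'\ne0\ \text{ and }\ f''\ne0\ \text{ on }J,\qquad \max_J|f'|\le2\min_J|f'| .
\tag{3.1}
$$

The last bound follows from $|f''/f'|\le d/\rho(J)$.

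**The auxiliary solution.** Let $0<\omega\le\varepsilon$. In each wide gap choose finitely many values whose preimages cut every corresponding interval $J$ into parts of length at most $\omega$. The preimages of the chosen and marked values are the *nodes* of $f$, respectively of $g$.

Let $f^\omega,g^\omega$ be the linear interpolants at the nodes. Round $u_0$ down to a node of the flux on its side, and let $w$ be the resulting front tracking solution on $[0,t_*]$. By Lemma 2.3,

$$
\|(\hat u-\hat w)(\cdot,t_*)\|_\infty\le C\varepsilon .
\tag{3.2}
$$

We write $o(1)$ for quantities that tend to zero with $\omega$, uniformly over faces and events, when $\varepsilon$ and $u_0$ are fixed. We take $\omega$ so small that these are negligible. We note that

$$
\text{there is no point outside }Z\text{ at which }f^\omega=g^\omega\text{ and }g'<0<f'.
\tag{3.3}
$$

Otherwise $f-g$ and $f^\omega-g^\omega$ would be strictly increasing between the neighbouring points of $Z$, with the same end values. Then $f-g$ would vanish strictly between these points, which the definition of $Z$ excludes. By (3.3) and Lemma 2.1(3), every state of $w$ is a node.

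Group the flux values into *classes*: each marked value is a class, and the chosen values in a wide gap form a class. Group the nodes on each side into *cells*: a node with a marked value is a cell by itself, and the nodes in the interior of an interval $J$ as in (3.1) form a *regular cell*, also denoted by $J$. There are at most $Ch^{-4}$ cells.

A face is *regular* if its state lies in a regular cell. It is then *outgoing* or *incoming* according to whether its characteristic speed points away from or towards the interface. A front is *major* if its fluxes lie in different classes. It is *slow* if it joins different regular cells of the same class.

Choose a number $a$ between each two consecutive classes. Two nodes on the same side lie in different cells exactly when a root for one of these numbers separates them. Call an event *ordinary* if it has the properties in Lemma 2.2 for all these numbers, and *special* otherwise. Since $K\le C/h$, there are at most $CNh^{-4}$ special events. Ordinary events obey the following rules.

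- **(O1)** At an interior event, if $u_m$ is not between $u_l$ and $u_r$, then it lies in the cell of the nearer one.
- **(O2)** At an interface event, all the faces involved, old and new, are in one class.
- **(O3)** At an interior event that creates no face, if $\mathsf l$ and $\mathsf r$ are in one class, then so is $\mathsf m$.

**Lemma 3.1.**

1. A slow front has $f'>0$ on its left and $f'<0$ on its right. If an interior event creates a face, none of the fronts issuing from it is slow.
2. A regular face created at the interface is outgoing. A regular face that reaches the interface behind an arriving front is incoming. The two traces are never both regular and outgoing.
3. On a regular face with state $p$, the quantity $x-tf'(p)$ stays within $o(1)$ of its range on the *source* of the face. The source is the point of creation or the initial interval, together with the adjacent interface segment if the face is an outgoing trace.

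*Proof.* For a front of speed $\sigma$ with a regular state $p$, Oleĭnik's condition gives

$$
\sigma\le f'(p)+o(1)\ \text{ if $p$ is on the left},\qquad \sigma\ge f'(p)-o(1)\ \text{ if $p$ is on the right}.
\tag{3.4}
$$

(1) The two cells of a slow front are separated by a point of $Z$. For either cell $J$, (3.1) therefore gives $|\sigma|\le2h\min_J|f'|$. The signs now follow from (3.4).

If an interior event creates a face, every issuing front borders a new face. If that face is regular, its two fronts diverge, so by (3.4) both have speed $f'(p)+o(1)$. They are not slow.

(2) The first two assertions follow from (3.4). If both traces were regular and outgoing, (1.4) and (1.5) would force $u_-=k=u_+$. This contradicts (3.3).

(3) By (3.4), $x-tf'(p)$ has derivative at least $-o(1)$ along the left boundary of the face, and at most $o(1)$ along its right boundary. The only exception is the interface boundary of an outgoing face. By (2), such a face has been a trace since it appeared. ∎

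**Lemma 3.2.** Suppose that an interior event with $u_m<u_l<u_r$ creates a face with state $p$ in a regular cell $J$. Let $\lambda$ be the affine function that agrees with the convex envelope of $f^\omega|_{[u_l,u_r]}$ just to the right of $p$. Then

$$
\lambda<f^\omega\ \text{ on }[u_l,p),\qquad \lambda(u_m)\ge f(u_m).
\tag{3.5}
$$

Moreover, $f$ is convex on $J$, and $[u_m,p]$ contains a point of $Z$.

*Proof.* The first inequality and the convexity hold because $p$ is a corner of the envelope. Let $\ell$ be the chord from $u_m$ to $u_r$. Then $\lambda(p)=f(p)\ge\ell(p)$ and $\lambda(u_r)\le\ell(u_r)$. Hence $\lambda(u_m)\ge\ell(u_m)=f(u_m)$.

If $[u_m,p]$ missed $Z$, then $f^\omega-\lambda$ would be convex there. But it is nonpositive at both ends and positive at $u_l$. ∎

In particular, an event whose three faces lie in one regular cell creates nothing.

**Runs.** At each moment consider the maximal blocks of consecutive faces in one regular cell. By (O1), ordinary events neither merge nor split these blocks. A *run* is such a block followed through ordinary events. It ends when its last face is deleted, or when one of its faces takes part in a special event. After a special event, the blocks containing $\mathsf l$, $\mathsf r$ or a new face start new runs.

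A run is *main* if it is alive at the first or the last moment, or if it starts or ends at a special event. By Lemma 2.2 and the bound on the number of cells, the number of main runs is at most

$$
N_1:=CNh^{-8}.
\tag{3.6}
$$

We do not bound the number of other runs. The next lemmas show that they can be ignored.

**Lemma 3.3.** The following hold during the life of a run $R$.

1. A boundary of $R$ that is a major front remains a major front, and its jump keeps its sign.
2. If $R$ is outgoing and touches the interface at one moment, it does so at every moment. Every run that starts at an ordinary interface event is of this kind.

*Proof.* (1) Consider the left boundary. By (O2) it cannot arrive at the interface. At an interior event that involves it and that $R$ survives, we have $\mathsf r\in R$ and $\mathsf l\notin R$. By (O1), the new fan has the sign of the old boundary. If a face is created, the new boundary is not slow by Lemma 3.1(1), so it is major. Otherwise it is major by (O3).

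(2) Let $R$ lie in $x>0$. By Lemma 3.1(2), none of its faces can reach the interface behind an arriving front. At an ordinary interface event in the class of $R$, the new faces in $x>0$ are outgoing, and no slow front has such a face on its right. So they lie in a single cell, which is the cell of $\mathsf r$ if $\mathsf r$ is outgoing. Both assertions follow. ∎

An ordinary event that adds faces to an existing run is a *birth*. The faces are added at one end of the run. We describe births at the left end, so that $\mathsf r$ belongs to the run, and we call $\mathsf l,\mathsf m$ the *parents*. Births at the right end are symmetric.

**Lemma 3.4.** The two parents of a birth lie in one run, and this run is main. At an interface birth they are incoming, and $\mathsf l$ becomes the left trace.

*Proof.* Consider an interior birth. By Lemma 2.1(1) and (O1), $\mathsf m$ shares a regular cell with $\mathsf l$ or with $\mathsf r$. By Lemma 3.2, no new face lies in that cell. So it is the cell of $\mathsf l$.

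At an interface birth $\mathsf r$ is outgoing, so the front arrives from the left. By (O2) and Lemma 3.1(2), the left trace is regular and incoming both before and after the event. Hence the arriving front is neither major nor slow, and no face is created in $x<0$.

It remains to show that a run $R$ that is not main contains no parents. Such a run starts and ends at ordinary events.

Suppose that it starts at an interior event, say in an increasing fan. Both its boundaries are then major upward jumps, and they remain so by Lemma 3.3(1). Thus $R$ never touches the interface. Faces added to it come from increasing fans, so its states remain increasing. It never contains a strict local extremum, and hence contains no parents.

Suppose that it starts at the interface, say in $x>0$. It is then outgoing and always touches the interface, so it contains no parents of interface births. If it contained the parents of an interior birth, its right boundary would be major afterwards, by Lemma 3.1(1), and would remain major. But $R$ can end at an ordinary event only through the arrival of this boundary, which (O2) excludes. ∎

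**Stacks.** Consider a maximal period during which a run contains a face added by one of its left births. All the faces added at the left end in this period form a *left stack*. Right stacks are defined likewise.

By Lemma 3.3(2), the births of a stack are either all interior or all at the interface. We call the stack *emitted* or *transmitted* accordingly. By Lemmas 3.1(1) and 3.3(1), the living faces of an emitted stack have strictly monotone states, in a fixed direction.

A *strand* is a nonempty block of consecutive faces in one regular cell, followed over an interval of moments. It may change only by the creation and deletion of faces, and it must keep at least one face from each moment to the next. Runs are strands. So are stacks, followed until their last face is deleted.

**Lemma 3.5.** Let the parents of a birth into a left stack $\Sigma$ lie in a strand $A$. Suppose that $A$ is still alive just before a later birth into $\Sigma$. Then no face is added at the right end of $A$ in between, and the face deleted at the later birth is the rightmost face of $A$. If $\Sigma$ is transmitted, the rightmost face of $A$ is the left trace throughout.

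*Proof.* If $\Sigma$ is transmitted, the right trace is outgoing throughout and all interface events are ordinary. The left trace is then always incoming, so the interface creates no face in $x<0$. This gives the assertions.

Let $\Sigma$ be emitted and increasing. Just after the first of the two births, the states are nondecreasing from the rightmost face $\mathsf a$ of $A$ to the rightmost face of $\Sigma$. Also, the right neighbour of $\mathsf a$ lies in a higher cell. Both properties persist, for the following reasons.

- Deleting a face strictly inside this segment creates nothing, by Lemma 2.1(1).
- An event that deletes $\mathsf a$ has $\mathsf l\in A$. It produces an increasing fan, which by Lemma 3.2 has no new face in the cell of $A$.
- Deleting the rightmost face of $\Sigma$ only shortens the segment.

So nothing is added at the right end of $A$. The face deleted at a birth into $\Sigma$ lies in the segment and is a strict local minimum. It must be $\mathsf a$. ∎

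We will use the following count twice. Take $n$ strands that are disjoint at every moment, and order the living ones from left to right. A *meeting* is a maximal period during which two given strands are consecutive in this order. The appearance of a strand starts at most two meetings, and its disappearance at most one. Therefore

$$
n\text{ disjoint strands have at most }3n\text{ meetings.}
\tag{3.7}
$$

Call a regular face *primary* if it is present at the first moment, or if it is created by the event that starts a main run and belongs to that run. Let $\mathcal S_0$ consist of the stacks of main runs that are alive at the last moment of their run. Obtain $\mathcal S_{j+1}$ from $\mathcal S_j$ by adding every stack that contains a parent of a birth into a stack of $\mathcal S_j$.

Let $\mathcal E_j$ consist of the primary faces and the faces of the stacks in $\mathcal S_j$. Let $\mathcal E_j^0$ be obtained from $\mathcal E_j$ by omitting the transmitted stacks.

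**Lemma 3.6.** Every regular face alive at the last moment lies in $\mathcal E_0$. The parents of births into stacks of $\mathcal S_j$ lie in $\mathcal E_{j+1}$, and in $\mathcal E^0_{j+1}$ if the stack is transmitted. Moreover, $\#\mathcal S_j\le CN_1$ for $j\le2s+1$.

*Proof.* Consider a face that is present at the start of a main run and is not primary. It comes from a run that has just ended at a special event, and that run is main. The face was either in a stack of that run or present at its start. By induction, every face present at the start of a main run lies in $\mathcal E_0$.

This gives the first assertion. With Lemma 3.4 it also gives the second, since the faces of transmitted stacks are outgoing. It further shows that all stacks in $\mathcal S_j$ belong to main runs.

Consider the pairs $(\Sigma,R)$ in which $R$ contains the parents of a birth into $\Sigma\in\mathcal S_j$. The stacks at one end of a run succeed one another, and a change of parent run requires a new meeting of main runs. By (3.7), there are at most $\#\mathcal S_j+6N_1$ pairs.

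Fix a pair, with $\Sigma$ a left stack. By Lemma 3.5, nothing is added at the right end of $R$ between the first and last of these births. So at most one right stack of $R$ supplies parents. Once a left stack of $R$ supplies a parent, all the remaining faces of $R$ belong to it, and it cannot be replaced during this period. So at most one left stack supplies parents. Hence $\#\mathcal S_{j+1}\le3\#\mathcal S_j+12N_1$, while $\#\mathcal S_0\le2N_1$. ∎

## 4. Proof of the regularity theorem

We now approximate the waves in $\mathcal E_j$ by polynomials, starting from the most remote generation.

In this section, *semialgebraic* means that the graph is defined by polynomial conditions whose number and degrees are bounded in terms of $d$. Each function to which we apply the term is defined by a fixed first order formula involving polynomials of degree at most $d$. It is therefore semialgebraic by the Tarski–Seidenberg theorem [5].

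Put $\Lambda=\varepsilon^{-2/d}$. The first lemma is a crude form of the approximation of algebraic curves used in [7].

**Lemma 4.1.** Let $\theta$ be semialgebraic on an interval $I$, with $|I|\le C$ and $|\theta|\le C$. Then $I$ can be cut into at most $C\Lambda$ intervals, each of which either has length at most $\varepsilon$, or carries a polynomial of degree less than $d$ within $C\varepsilon$ of $\theta$.

*Proof.* By the uniform finiteness bounds for semialgebraic sets, $I$ splits into at most $C$ intervals inside which $\theta$ is smooth and $\theta',\dots,\theta^{(d+1)}$ have constant sign. Let $p$ be at distance $\varrho$ from the nearer end of one of them.

For $1\le j\le d$ the function $|\theta^{(j)}|$ is monotone. So $|\theta^{(j)}(p)|\varrho/2$ is at most the oscillation of $\theta^{(j-1)}$ on $[p-\varrho/2,p+\varrho/2]$. By induction, $|\theta^{(d)}(p)|\le C\varrho^{-d}$.

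Remove intervals of length $\varepsilon$ at the ends. Cut the rest so that the distance to the nearer end grows by the factor $1+\varepsilon^{1/d}$, and use Taylor polynomials. The number of intervals is at most $C\varepsilon^{-1/d}\log(1/\varepsilon)\le C\Lambda$. ∎

On a face with state $p$, the quantity

$$
\psi=px-tf(p)-\hat w(x,t)
$$

is constant, and $|\psi|\le C$. From now on, the points of a face are the points of its closure with $x\in\Omega$.

**Definition 4.1 (tube).** Let $A$ be a set of faces in a regular cell $J$ whose living members form a strand, with states strictly monotone in a fixed direction. We call $A$ a *tube of accuracy $e$* if there are a closed interval $I\subset J$ containing its states, a number $\eta\ge0$ and a polynomial $\Psi$ of degree at most $d$ such that

$$
|\psi-\Psi(p)|\le e,\qquad |x-tf'(p)-\Psi'(p)|\le\eta,\qquad \eta|I|\le e
\tag{4.1}
$$

at every point of every face of $A$. We also require that $|\Psi'|\le C$ on $I$, and that $\Psi'/f'$ and $\Psi''/f''$ be monotone there.

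A single face is a tube of accuracy zero. An emitted stack is a tube of accuracy $C$, with $\Psi=0$. The next lemma extends the first bound in (4.1) to the states inside a shock.

**Lemma 4.2.** If two faces of a tube contain the point $(x,t)$, then for all $q$ between their states

$$
|qx-tf(q)-\hat w(x,t)-\Psi(q)|\le2e .
$$

*Proof.* Let $\zeta(q)$ be the expression inside the modulus. At the two states, $|\zeta|\le e$ and $|\zeta'|\le\eta$. Also, $\zeta''=-f''\,(t+\Psi''/f'')$ changes sign at most once.

The tangents at the two ends give $\zeta\ge-2e$ on the convex part and $\zeta\le2e$ on the concave part. Hence $|\zeta|\le2e$ at the endpoints of each part. Convexity and concavity give the remaining bounds. ∎

A *chain* is a sequence of faces in one regular cell, with strictly monotone states, in which each face, when it appears, is a neighbour of the preceding one, always on the same side. Consecutive members of a chain form a chain. The living members of a chain form a strand, by the observation after Lemma 3.2.

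**Lemma 4.3.** Let a chain have its states in an interval $I$ of its cell, let $\theta$ be semialgebraic on $I$, and let $\eta|I|\le e$. Suppose that

$$
|x-tf'(p)-\theta(p)|\le\eta
\tag{4.2}
$$

in the following two situations:

- $(x,t)$ is a point of a face with state $p$, other than the first and last face;
- $(x,t)$ is the point where two consecutive faces first touch, and $p$ lies between their states.

Then the chain splits into at most $C\Lambda$ chains that are tubes of accuracy $C(e+\varepsilon)$.

*Proof.* Make the first and last faces tubes by themselves. Since $|x-tf'(p)|\le Y+LT$, we may truncate $\theta$ at that size. Apply Lemma 4.1.

On the short intervals take $\Psi'=0$. On the others let $\Psi'$ be the approximating polynomial, and cut each into at most $C$ parts to obtain the two monotonicity conditions. On each resulting interval $I'$, (4.2) holds with $\Psi'$ in place of $\theta$ and an error $\eta'$ such that $\eta'|I'|\le C(e+\varepsilon)$.

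If consecutive faces with states $p_1,p_2$ touch at $(x,t)$, continuity of $\hat w$ gives

$$
\psi_2-\psi_1=\int_{p_1}^{p_2}\big(x-tf'(p)\big)\,dp .
$$

So $\psi-\Psi(p)$ varies by at most $\eta'|I'|$ over the faces with states in $I'$. Choose the constant term of $\Psi$ so that it vanishes at one of them. ∎

The faces created in one cell by a single Riemann problem at $(x_0,t_0)$ form a *centered* chain. By Lemma 3.1(3), Lemma 4.3 applies to it with $\theta(p)=x_0-t_0f'(p)$ and $\eta=o(1)$.

Next cut $\Omega$ at $0$ and at $CN$ further points, so that $u_0$ is a monotone polynomial on each part. Take the initial faces that touch a cut point or an end of $\Omega$ singly. In each part, the other initial faces in a given regular cell form a chain. Lemma 4.3 applies to it with $\theta=u_0^{-1}$ and $\eta=o(1)$. Since new faces arise at $t=0$ only at cut points,

$$
\text{the primary faces split into at most }C\Lambda N_1\text{ tubes of accuracy }C\varepsilon .
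\tag{4.3}
$$

An *$(n,e)$-partition* of a set of faces is a partition into at most $n$ tubes of accuracy $e$, each contained in one stack or in the set of primary faces. We always take $n\ge N_1$, $e\ge\varepsilon$ and $j\le2s$.

**Lemma 4.4.** Given an $(n,e)$-partition of $\mathcal E_{j+1}$, the emitted stacks of $\mathcal S_j$ split into at most $Cn$ chains. Each chain is centered, or is produced by births whose parents all lie in a single tube. The same holds for the transmitted stacks of $\mathcal S_j$, given an $(n,e)$-partition of $\mathcal E^0_{j+1}$.

*Proof.* Set aside the first birth of each stack, and every birth whose parents lie in different tubes. At a birth of the second kind, the tube of $\mathsf m$ loses its only living face and ends. So these births give at most $Cn$ centered chains.

Group the other births by their stack $\Sigma$ and by the tube $A$ of their parents. At such a birth, $A$ is adjacent to $\Sigma$. Apply (3.7) to the tubes of the partition, together with the transmitted stacks of $\mathcal S_j$ in the second case. It shows that there are at most $Cn$ groups. By Lemma 3.5, each group consists of consecutive births of $\Sigma$. We show that it produces a chain.

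If $\Sigma$ is transmitted, the last face created remains the right trace until the next birth. Each birth moves the flux from $g(u_m)$ to $g(u_l)$, always in the same direction because $A$ is monotone. So the new faces form a chain.

Let $\Sigma$ be emitted and increasing, so that $A$ is decreasing. Since $f$ is convex on the cell, each birth adds consecutive nodes immediately below $u_r$. Take two successive births of the group, and use primes for the second. Let $p$ be the lowest state added to $\Sigma$ by the first. We must show that $u_r'=p$.

By Lemma 3.5, $u_l\le u_m'<p$. Suppose that $u_r'>p$. Let $\lambda'$ be the chord line through $u_r'$ and the preceding node, and $\lambda$ the chord line through $p$ and the following node. By convexity, $\lambda'\le\lambda$ to the left of $p$. Applying (3.5) at both births gives

$$
f(u_m')\le\lambda'(u_m')\le\lambda(u_m')<f(u_m'),
$$

a contradiction. ∎

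**Lemma 4.5 (transmission).** If $\mathcal E^0_{j+1}$ has an $(n,e)$-partition, then $\mathcal E_j$ has a $(C\Lambda n,Ce)$-partition.

*Proof.* Keep the tubes in $\mathcal E_j^0$. By Lemma 4.4, it suffices to treat a transmitted chain in a cell $J$ in $x>0$ whose parents lie in one tube $A$. Let $I_A,\eta_A,\Psi_A$ be the data of $A$.

Let $I\subset J$ be the interval with $f(I)=g(I_A)$, and define $q(p)\in I_A$ by $g(q(p))=f(p)$. Put $S=-\Psi_A'/g'$. If a face of $A$ with state $q$ touches the interface at time $t$, then (4.1) gives

$$
|t-S(q)|\le\eta_A/\min_{I_A}g' .
$$

At a birth this holds for $q=u_l$ and $q=u_m$. Since $S$ is monotone, it holds for all $q$ between them. Between births it holds for the left trace, by Lemma 3.5.

Together with Lemma 3.1(3), this proves (4.2) with

$$
\theta(p)=-f'(p)\,S(q(p)),\qquad \eta=\eta_A\,\frac{\max_If'}{\min_{I_A}g'}+o(1).
$$

By (3.1), $\eta|I|\le4\eta_A|I_A|+o(1)\le5e$. Apply Lemma 4.3. ∎

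**Lemma 4.6 (emission).** If $\mathcal E_{j+1}$ has an $(n,e)$-partition, then $\mathcal E^0_j$ has a $\big(C\Lambda^sn,\ C(he+\varepsilon)\big)$-partition.

*Proof.* By (4.3) and Lemma 4.4, it suffices to treat a chain in an increasing emitted left stack whose parents lie in one tube $A$, with data $I_A,\Psi_A$. Let $J$ be the cell of the chain and $\rho=\rho(J)$. By Lemma 3.2, $\operatorname{dist}(I_A,J)\ge\rho$.

Suppose that a subchain is known to be a tube of accuracy $e'$, with data $I,\Psi$. Initially this is true of the whole chain, with $e'=C$. We show how to improve $e'$.

Let $p_1<p_2$ be the states of two consecutive faces, which are neighbouring nodes, and let $p\in[p_1,p_2]$. Let $(x,t)$ be the point where the face with state $p_1$ is created. The line $\lambda$ of Lemma 3.2 is the chord line through $p_1$ and $p_2$, so it differs by $o(1)$ from the tangent to $f$ at $p$.

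By (3.5), $f^\omega-\lambda$ has a last zero $q$ in $[u_m,u_l]\subset I_A$, and it increases just to the right of $q$. With

$$
B(v)=f(v)-f(p)-f'(p)(v-p),
$$

we obtain

$$
|B(q)|+\max\{0,-B'(q)\}=o(1).
\tag{4.4}
$$

Let $q^*(p)$ be the least point of $I_A$ that minimizes the left side of (4.4). This is a semialgebraic function, and $q^*(p)$ also satisfies (4.4).

On the cell of $A$ we have $|B''|=|f''|\ge c>0$, with $c$ independent of $\omega$. Thus $B'$ is monotone there, and it is at least $-o(1)$ at both $q$ and $q^*$. Integration gives

$$
o(1)=|B(q)-B(q^*)|\ge\tfrac c2|q-q^*|^2-o(1),
$$

so that $q=q^*(p)+o(1)$.

By (4.4), at the point $(x,t)$,

$$
\big(qx-tf(q)-\hat w\big)-\big(px-tf(p)-\hat w\big)=(q-p)\big(x-tf'(p)\big)+o(1).
$$

By Lemma 4.2, the first bracket is within $2e+o(1)$ of $\Psi_A(q^*(p))$. The second is within $e'+o(1)$ of $\Psi(p)$. Hence (4.2) holds at $(x,t)$ with

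$$
\theta(p)=\frac{\Psi_A(q^*(p))-\Psi(p)}{q^*(p)-p},\qquad \eta=\frac{2e+e'}{\rho}+o(1).
\tag{4.5}
$$

By Lemma 3.1(3), it then holds at all points of every face but the first. Since $|I|\le h\rho$, Lemma 4.3 splits the subchain into $C\Lambda$ tubes of accuracy

$$
C\big(h(e+e')+\varepsilon\big).
$$

Perform this step $s$ times. As $h^s=\varepsilon$, the result is at most $C\Lambda^s$ tubes of accuracy $C(he+\varepsilon)$. ∎

**Lemma 4.7.** There is a continuous piecewise polynomial $P$ on $\Omega$, of degree at most $d$ and with at most $CN\varepsilon^{-12/s}$ pieces, such that

$$
\|\hat u(\cdot,t_*)-P\|_{L^\infty(\Omega)}\le C\varepsilon .
$$

*Proof.* By (4.3) and Lemma 3.6, $\mathcal E^0_{2s+1}$ has a $(C\Lambda N_1,C)$-partition. Apply Lemmas 4.5 and 4.6 alternately, $s$ times each, and then Lemma 4.5 once more. We obtain an $(n,C\varepsilon)$-partition of $\mathcal E_0$ with

$$
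n\le C\Lambda^{s^2+s+2}N_1\le CN\varepsilon^{-12/s}.
$$

At time $t_*$, the faces that are not regular form at most $CN_1$ intervals on which $\hat w$ is affine. The rest of $\Omega$ is covered by the tubes, each of which occupies an interval.

For one tube, cut $I$ into at most $C$ parts on which $\xi(q)=\Psi'(q)+t_*f'(q)$ is monotone. Each part corresponds to an interval of $x$. For $x$ in that interval, let $p=w(x,t_*)$, and let $\bar p(x)$ be the least minimizer of $|x-\xi(q)|$ over the closure of the part.

We have $|x-\xi|\le\eta$ at $p$ and at $\bar p$, hence between them. Since $x-\xi(q)$ is the derivative of $qx-t_*f(q)-\Psi(q)$, (4.1) gives

$$
\big|\hat w(x,t_*)-\big(\bar p\,x-t_*f(\bar p)-\Psi(\bar p)\big)\big|\le C\varepsilon .
$$

The function in parentheses is semialgebraic in $x$. Apply Lemma 4.1 to it. On the short intervals approximate $\hat w$ by a constant, which is possible because it is $1$-Lipschitz. Now use (3.2). Finally, add an affine function on each piece so that $P$ interpolates $\hat u$ at the knots. ∎

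We return to the original fluxes and to general data.

**Theorem 4.1 (Regularity).** Let Assumption 1.1 hold, and let $u_0$ have order $\alpha$. For every $0<\beta<\alpha$ and every integer $\nu>\beta$ there is $C$ such that

$$
\sup_{0\le t\le T}E_n^\nu\big(u(\cdot,t)\big)\le Cn^{-\beta},\qquad n\ge1 .
\tag{4.6}
$$

In particular, if $u_0\in B^\alpha$, then $u(\cdot,t)\in B^\beta$ for all $\beta<\alpha$. If $u_0$ is piecewise $C^\infty$, then $u(\cdot,t)\in B^\beta$ for all $\beta$.

*Proof.* Approximate $u_0$ with $N$ polynomial pieces. Truncate the result to $[0,1]$, and restore the values $u_L,u_R$ outside $[-X,X]$. This gives data $v_0$ with $CN$ pieces. By (V1), its solution $v$ satisfies

$$
\|(u-v)(\cdot,t)\|_{L^1}\le CN^{-\alpha}.
$$

Take $s$ so large that $\kappa=12/s\le1/2$ and $d=s^3$ exceeds the degree of $v_0$. For large $j$, Lemma 4.7 gives $P_j$ with at most $CN2^{\kappa j}$ pieces and $\|\hat v(\cdot,t)-P_j\|_\infty\le C2^{-j}$. A continuous piecewise polynomial $P$ of degree at most $d$ with $n$ pieces satisfies

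$$
\|P'\|_{L^1}\le2dn\|P\|_\infty .
\tag{4.7}
$$

Apply this to $P_{j+1}-P_j$ and sum. We find that

$$
\|v(\cdot,t)-P_j'\|_{L^1(\Omega)}\le CN2^{-j/2}.
$$

Choose $2^j\approx N^{2(\alpha+1)}$. Then $u(\cdot,t)$ is approximated within $CN^{-\alpha}$ using $CN^{1+2\kappa(\alpha+1)}$ pieces. For large $s$, this proves (4.6) with $d$ in place of $\nu$.

It remains to lower the degree. By what has been proved, $u(\cdot,t)=\sum_{j\ge0}S_j$, where $S_j$ has at most $C2^j$ pieces of degree less than $d$ and $\|S_j\|_{L^1}\le C2^{-j\beta}$. Fix $\beta/\nu<\gamma<1$ and an integer $k$. For $j\le k$, cut each piece of $S_j$ into $\lceil2^{(k-j)\gamma}\rceil$ equal parts, and use Taylor polynomials of degree less than $\nu$.

By the equivalence of norms on polynomials, the error in $S_j$ is at most $C2^{-(k-j)\gamma\nu}\|S_j\|_{L^1}$. Summing over $j\le k$ and discarding the other terms gives $C2^k$ pieces and error $C2^{-k\beta}$. This is (4.6). The statements about Besov spaces follow from Petrushev's theorem. ∎

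## 5. Proof of the main theorem

**Theorem 5.1 (Main theorem).** Let Assumption 1.1 hold, and let $u_0$ have order $\alpha$. Let $u^\delta$ be the front tracking solution of Section 1, with initial data satisfying (1.3). Fix $\nu\ge1$ and $0<\beta<\min(\alpha,\nu)$. Then for all sufficiently small $\delta$ and all $t\in[0,T]$,

$$
\|u(\cdot,t)-\mathcal R_\nu u^\delta(\cdot,t)\|_{L^1(\mathbb R)}\le C\,\delta^{2\beta/(1+\beta)},
\tag{5.1}
$$

and $\mathcal R_\nu u^\delta(\cdot,t)$ has at most $C\delta^{-2/(1+\beta)}$ pieces. The constant is independent of $\delta$ and $t$. In particular, (1.2) holds for piecewise $C^\infty$ data, and every rate below two is attained by taking $\nu$ large.

*Proof.* By Lemma 2.3, (1.3) and the error bound for linear interpolation,

$$
\|(\hat u-\hat u^\delta)(\cdot,t)\|_\infty\le\Big(1+\tfrac T8\max\{\|f''\|_\infty,\|g''\|_\infty\}\Big)\delta^2 .
\tag{5.2}
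$$

Choose $\beta<\gamma<\min(\alpha,\nu)$ and put $n=\lceil\delta^{-2/(1+\gamma)}\rceil$. By Theorem 4.1, a piecewise polynomial with $n$ pieces of degree less than $\nu$ approximates $u(\cdot,t)$ within $Cn^{-\gamma}$ in $L^1(\Omega)$.

Add $n$ knots so that each piece carries an error of at most $Cn^{-\gamma-1}$. On each piece, add a constant so that the mean agrees with that of $u$. The primitive $Q$ that agrees with $\hat u$ at $-Y$ then agrees with it at every knot. It has at most $2n$ pieces, and

$$
\|u(\cdot,t)-Q'\|_{L^1(\Omega)}\le Cn^{-\gamma},\qquad
\|\hat u^\delta(\cdot,t)-Q\|_{L^\infty(\Omega)}\le Cn^{-\gamma-1}+C\delta^2\le C\delta^2 .
\tag{5.3}
$$

If an interval $I$ has no knot of $Q$ in its interior, then $\|\hat u^\delta-P_I\|_{L^\infty(I)}\le C\delta^2$ by (5.3). So the filter accepts $I$ when $\delta$ is small. It also accepts every interval shorter than $\tau/C$, because $\hat u^\delta$ is $1$-Lipschitz in $x$.

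Thus at most $2n$ intervals are bisected on each of $C\log(1/\delta)$ levels. The accepted polynomials form a continuous function $P$ with at most $Cn\log(1/\delta)$ pieces, and $\|P-Q\|_\infty\le C\tau$. By (4.7) and (5.3),

$$
\|u(\cdot,t)-P'\|_{L^1(\Omega)}\le Cn^{-\gamma}+Cn\tau\log(1/\delta)\le C\,\delta^{2\gamma/(1+\gamma)}\log^2(1/\delta).
$$

Since $\gamma>\beta$, the logarithms can be absorbed, both here and in the number of pieces. There is no error outside $\Omega$. ∎

**Remark 5.1.** The constants depend on $u_0$ only through $X$ and the degree and constant in Definition 1.1. For an estimate with this uniformity, valid for all $t\in[0,T]$, no post-processing can exceed the exponent $2\alpha/(1+\alpha)$.

To see this, compare $u_0\equiv\frac12$ with the data that take the values $\frac12\pm\frac12n^{-\alpha}$ alternately on $n$ equal parts of $[-X,X]$. Both have order $\alpha$, uniformly in $n$. For the least $n$ with $Xn^{-\alpha-1}\le\delta^2$, both admit $u_0^\delta\equiv\frac12$. Yet their $L^1$ distance is $Xn^{-\alpha}\approx\delta^{2\alpha/(1+\alpha)}$.

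Our proof does not reach the endpoint $\beta=\alpha$ in either theorem, and it does not give useful numerical values for the constants.

**Remark 5.2.** Apart from Theorem 4.1, the proof of Theorem 5.1 uses only (5.2) and the bound $0\le u^\delta\le1$. It therefore applies to any bounded approximation of Problem $P$. If the primitive has uniform error $O(\mu)$, the filter with tolerance $\mu\log(1/\mu)$ gives $L^1$ error $O(\mu^{\beta/(1+\beta)})$.
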